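\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{accents}

\newcommand{\re}{\mathbb{R}}
\newcommand{\R}{{\mathbb{R}^d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\de}{\accentset{\diamond}{\mathcal{E}}}
\newcommand{\ls}{\lesssim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Complex Interpolation Formula for
Lizorkin-Triebel-Morrey Spaces on Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhuo, Hovemann and Sickel showed that, for suitable parameters, complex
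interpolation of Lizorkin-Triebel-Morrey spaces on a bounded Lipschitz domain
yields a diamond space. We give a direct proof. Both spaces turn out to consist
of those distributions whose one-sided local means have vanishing tails.
Beyond basic properties of the spaces and of the complex method, only the maximal
inequalities of Fefferman-Stein and Peetre are used.
\end{abstract}

MSC subject class: 46B70, 46E35


\section{Introduction and Main Results}

Calder\'on's first complex method $[\,\cdot\,,\cdot\,]_\Theta$ reproduces the
scale of Lebesgue spaces. It does not reproduce the larger scale of Morrey spaces
$\cm^u_p$, see Lemari\'e-Rieusset \cite{LR}. On a cube, and under the condition
$p_0u_1=p_1u_0$, Yuan, Sickel and Yang \cite{YSY15} identified
$[\cm^{u_0}_{p_0},\cm^{u_1}_{p_1}]_\Theta$ with the closure of the smooth
functions in $\cm^u_p$, the so-called diamond space. Zhuo, Hovemann and Sickel
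\cite{ZHS} carried this over to the Lizorkin-Triebel-Morrey spaces
$\ce^s_{u,p,q}(\Omega)$. Our purpose is a short proof of their result, in the
following form.

\begin{thm}\label{main}
Let $\Omega\subset\R$ be a bounded Lipschitz domain (a bounded interval if $d=1$).
Suppose that
\begin{itemize}
\item[(a)] $1\le p_0<p_1<\infty$, $p_0\le u_0<\infty$, $p_1\le u_1<\infty$;
\item[(b)] $1\le q_0,q_1\le\infty$;
\item[(c)] $p_0\,u_1=p_1\,u_0$;
\item[(d)] $s_0,s_1\in\re$, and either $s_0<s_1$, or else $s_0=s_1$,
$q_1\le q_0$ and $q_1<\infty$;
\item[(e)] $0<\Theta<1$ and
$\big(s,\frac1u,\frac1p,\frac1q\big)=
(1-\Theta)\big(s_0,\frac1{u_0},\frac1{p_0},\frac1{q_0}\big)
+\Theta\big(s_1,\frac1{u_1},\frac1{p_1},\frac1{q_1}\big)$.
\end{itemize}
Then, with equivalent norms,
\begin{equation}\label{formula}
[\ce^{s_0}_{u_0,p_0,q_0}(\Omega),\ce^{s_1}_{u_1,p_1,q_1}(\Omega)]_\Theta
=\de^s_{u,p,q}(\Omega)\,.
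\end{equation}
\end{thm}

Theorem 1.1 of \cite{ZHS} is the case $s_0\ge0$, $s_1>0$,
$\min(q_0,q_1)<\infty$. Our argument has no use for these three restrictions.
A few more lines also give Theorem 1.3 of \cite{ZHS}, again with
$q_0=q_1=\infty$ admitted.

\begin{thm}\label{second}
Theorem \ref{main} remains true if (d) is replaced by
\begin{itemize}
\item[(d')] $s_0,s_1\in\re$ and $s_0-\frac d{u_0}>s_1-\frac d{u_1}$.
\end{itemize}
\end{thm}

The proof in \cite{ZHS} first determines the interpolation space on $\R$. For
this it relies on wavelet isomorphisms, on the Calder\'on products computed by
Yang, Yuan and Zhuo \cite{YYZ}, and on a theorem of Shestakov \cite{Sh}. A
universal extension operator transfers the result to $\Omega$. The outcome is then
recognized as the diamond space by means of a characterization by differences.

Here we work on $\Omega$ from the start. Rychkov's reproducing formula \cite{Ry}
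assigns to a distribution on $\Omega$ finitely many sequences of local means,
from which it can be recovered. Let $Z$ be the space of distributions for which
the tails of these sequences tend to zero in the natural Morrey norm. We show
that each side of \eqref{formula} equals $Z$, by checking the same three
conditions. In this way holomorphic functions have to be constructed for finite
sequences only, where they are explicit finite sums, and the role of the
differences is taken over by dominated convergence. No wavelets, Calder\'on
products or pointwise multiplier theorems occur, and no extension theorem or
interpolation formula is quoted. What we need of Rychkov's construction is proved
in full.

Section \ref{s-spaces} contains the definitions and the two maximal inequalities.
In Section \ref{s-seq} we introduce the sequence space, and in Section
\ref{s-diamond} we prove $\de^s_{u,p,q}(\Omega)=Z$. The theorems are proved in
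Section \ref{s-int}. Section \ref{s-comments} records the origin of the ideas we
use, and Section \ref{s-open} lists some questions left aside.

\subsection*{Notation}

We write $A\ls B$ if $A\le cB$, where $c$ depends only on $d$, $\Omega$, the
parameters of the spaces and fixed auxiliary functions. The indices $j,l,N$ run
through $\N_0$. By $Q_j(x)$ we mean the half-open dyadic cube of side length
$2^{-j}$ containing $x$, and $M$ is the Hardy-Littlewood maximal operator. The
Fourier transform is $\widehat f(\xi)=\int f(x)e^{-ix\xi}\,dx$. Finally,
$\cs'(\Omega)\subset\cd'(\Omega)$ is the set of restrictions to $\Omega$ of
tempered distributions.


\section{Smoothness Morrey spaces}\label{s-spaces}

In Sections \ref{s-spaces}--\ref{s-diamond} we assume $s\in\re$,
$1\le p\le u<\infty$ and $1\le q\le\infty$.

\subsection{Spaces on $\R$}

The Morrey norm and its vector-valued version are
\begin{align*}
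\|h|\cm^u_p\|&:=\sup_B|B|^{\frac1u-\frac1p}\,\|h|L_p(B)\|\,,\\
\|\{h_j\}|\cm^u_p(\ell^s_q)\|&:=
\big\|\,\|\{2^{js}h_j(\cdot)\}_j|\ell_q\|\,\big|\cm^u_p\big\|\,,
\end{align*}
where $B$ runs through the balls of $\R$. Fix $\kappa_0\in\cs(\R)$ with
$\widehat\kappa_0\ge 0$, $\widehat\kappa_0(\xi)=1$ for $|\xi|\le1$ and
$\widehat\kappa_0(\xi)=0$ for $|\xi|\ge3/2$. For $j\ge1$ define $\kappa_j$ by
$\widehat\kappa_j(\xi)=\widehat\kappa_0(2^{-j}\xi)-\widehat\kappa_0(2^{1-j}\xi)$.

\begin{defi}
The space $\ce^s_{u,p,q}(\R)$ consists of all $f\in\cs'(\R)$ for which
$\|f|\ce^s_{u,p,q}(\R)\|:=\|\{\kappa_j*f\}|\cm^u_p(\ell^s_q)\|$ is finite.
\end{defi}

It is a Banach space, and
$\cs(\R)\hookrightarrow\ce^s_{u,p,q}(\R)\hookrightarrow\cs'(\R)$, see \cite{YSY10}.

\subsection{Two maximal inequalities}

The Fefferman-Stein inequality for Morrey spaces says that
$\{h_j\}\mapsto\{Mh_j\}$ is bounded on $\cm^u_p(\ell^0_q)$ whenever
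$1<p\le u<\infty$ and $1<q\le\infty$, see \cite[Lemma 2.5]{TX} and
\cite[Thm.~2.4]{ST}. Apply it to $|2^{js}h_j|^{1/2}$ with the exponents
$2u,2p,2q$. For all our parameters, including $p=1$ and $q=1$, this gives
\begin{equation}\label{FS}
\|\{(M|h_j|^{1/2})^2\}|\cm^u_p(\ell^s_q)\|\ls\|\{h_j\}|\cm^u_p(\ell^s_q)\|\,.
\end{equation}
For a sequence $\{g_j\}$ of functions we put
\[
g_j^*(x):=\sup_{y\in\R}\frac{|g_j(y)|}{(1+2^j|x-y|)^{2d}}\,.
\]
Peetre's inequality, see \cite{Pe} or \cite[1.3.1, 1.4.1]{Tr}, states that
\begin{equation}\label{Peetre}
g_j^*\ls(M|g_j|^{1/2})^2\qquad\text{if $g_j\in\cs'(\R)$ and }
\operatorname{supp}\widehat{g_j}\subset B(0,2^{j+1})\,.
\end{equation}

\subsection{Spaces on domains}

As usual, a bounded domain $\Omega$ is called Lipschitz if near each boundary
point it coincides, after a rotation, with a set $\{x_d>\omega(x')\}$, where
$\omega$ is a Lipschitz function. For $d=1$ this means a bounded interval.
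Such a domain is fixed from now on.

\begin{defi}
{\rm (i)} $\ce^s_{u,p,q}(\Omega)$ is the space of restrictions to $\Omega$ of the
elements of $\ce^s_{u,p,q}(\R)$, with the quotient norm.

{\rm (ii)} The diamond space $\de^s_{u,p,q}(\Omega)$ is the closure in
$\ce^s_{u,p,q}(\Omega)$ of the set of all $f\in C^\infty(\Omega)$ with
$D^\alpha f\in\ce^s_{u,p,q}(\Omega)$ for every $\alpha\in\N_0^d$.
\end{defi}

Both are Banach spaces, continuously embedded into $\cd'(\Omega)$.


\section{A sequence space associated to $\ce^s_{u,p,q}(\R)$}\label{s-seq}

For a sequence $g=\{g_j\}$ of Borel functions on $\R$ let
\[
g_j^\#(x):=\sup_{y\in Q_j(x)}|g_j(y)|\,.
\]
By $g_{\le N}$ we denote the sequence $(g_0,\dots,g_N,0,0,\dots)$, and
$g_{>N}:=g-g_{\le N}$ is the tail of $g$. We call $g$ \emph{elementary} if only
finitely many $g_j$ are nonzero, and these are bounded and have bounded support.

\begin{defi}
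$X=X^s_{u,p,q}$ is the space of all $g$ with
$\|g|X\|:=\|\{g_j^\#\}|\cm^u_p(\ell^s_q)\|<\infty$. Its subspace $\mathring X$
consists of all $g\in X$ with $\|g_{>N}|X\|\to0$ as $N\to\infty$.
\end{defi}

The norm of $X$ is monotone with respect to the $|g_j|$. In particular
$\|g_{>N}|X\|\le\|g|X\|$, and so $\mathring X$ is closed in $X$.

Let $L\in\N$. By a \emph{family of order $L$} we mean a sequence
$\{\lambda_j\}\subset\cs(\R)$ in which $\lambda_0$ is arbitrary and
$\lambda_j=2^{jd}\lambda(2^j\cdot)$ for $j\ge1$, where
$\int x^\alpha\lambda(x)\,dx=0$ for $|\alpha|<L$. For example, $\{\kappa_j\}$ is a
family of every order.

\begin{lem}\label{conv}
Let $\{\lambda_j\}$ be a family of order $L>|s|+2d$ and let
$\eta\in C_0^\infty(\R)$. Then
\begin{itemize}
\item[(i)] $\|\{\lambda_j*f\}|X\|\ls\|f|\ce^s_{u,p,q}(\R)\|$ for all
$f\in\ce^s_{u,p,q}(\R)$;
\item[(ii)] $\|\eta\sum_j\lambda_j*g_j\,|\ce^s_{u,p,q}(\R)\|\ls\|g|X\|$ for all
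elementary $g$.
\end{itemize}
\end{lem}

\begin{proof}
Both parts come from one estimate. In Steps 1 and 2, $\{\mu_l\}$ is a second
family of order $L$, and $\eta\equiv1$ is allowed as well.

{\em Step 1.} With $m:=\min(j,l)$ and $R:=3d+1$ we claim that
\begin{equation}\label{kernel}
\Big|\int\mu_l(x-z)\,\eta(z)\,\lambda_j(z-y)\,dz\Big|
\ls 2^{-|j-l|L}\,\frac{2^{md}}{(1+2^m|x-y|)^R}\,.
\end{equation}
By symmetry let $l\le j$. Put $b(z):=\mu_l(x-z)\eta(z)$. For $\zeta$ on the
segment from $y$ to $z$ we have $1+2^l|x-y|\le(1+2^l|x-\zeta|)(1+2^j|z-y|)$.
Hence the Leibniz rule gives
\[
|D^\alpha b(\zeta)|\ls 2^{l(d+|\alpha|)}\,
\frac{(1+2^j|z-y|)^R}{(1+2^l|x-y|)^R}\,,\qquad|\alpha|\le L\,.
\]
If $j=l$, use this with $\alpha=0$, $\zeta=z$ and integrate. If $j>l$, the moment
conditions allow us to subtract from $b$ its Taylor polynomial of degree $L-1$ at
$y$. Then use the case $|\alpha|=L$ together with
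$\int|z|^L(1+2^j|z|)^R|\lambda_j(z)|\,dz\ls2^{-jL}$.

{\em Step 2.} Let the $g_j$ have at most polynomial growth and put
$h_{l,j}:=\mu_l*(\eta\cdot(\lambda_j*g_j))$. For $\bar x\in Q_l(x)$ and $y\in\R$,
\[
|g_j(y)|\le(1+2^j|x-y|)^{2d}g_j^*(x)
\ls2^{2d|j-l|}(1+2^m|\bar x-y|)^{2d}g_j^*(x)\,.
\]
We multiply by \eqref{kernel}, taken at $\bar x$, and integrate in $y$. The result is
\[
2^{ls}\sup_{\bar x\in Q_l(x)}|h_{l,j}(\bar x)|
\ls2^{-|j-l|(L-2d-|s|)}\,2^{js}g_j^*(x)\,.
\]
Young's inequality in $\ell_q$ now yields
\begin{equation}\label{master}
\Big\|\Big\{\sum_j|h_{l,j}|\Big\}_l\,\Big|X\Big\|
\ls\|\{g_j^*\}|\cm^u_p(\ell^s_q)\|\,.
\end{equation}

{\em Step 3.} Proof of (i). Let $g_j:=\kappa_j*f$. Choose a family
$\{\widetilde\kappa_j\}$ of order $L$ such that the Fourier transform of
$\widetilde\kappa_j$ equals $1$ on $\operatorname{supp}\widehat\kappa_j$. Since
$f=\sum_jg_j$ in $\cs'(\R)$, we have
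$\lambda_l*f=\sum_j\lambda_l*\widetilde\kappa_j*g_j$ at every point. Apply
\eqref{master} to the families $\{\lambda_l\}$, $\{\widetilde\kappa_j\}$ and
$\eta\equiv1$, and then \eqref{Peetre} and \eqref{FS}.

{\em Step 4.} Proof of (ii). The cube $Q_j(y)$ lies in the ball of radius
$|x-y|+\sqrt d\,2^{-j}$ around $x$. Therefore
\[
|g_j(y)|^{1/2}\le2^{jd}\int_{Q_j(y)}(g_j^\#)^{1/2}
\ls(1+2^j|x-y|)^d\,M\big((g_j^\#)^{1/2}\big)(x)\,,
\]
that is, $g_j^*\ls(M|g_j^\#|^{1/2})^2$. Apply \eqref{master} with
$\mu_l=\kappa_l$, and then \eqref{FS}.
\end{proof}


\section{The diamond space on a Lipschitz domain}\label{s-diamond}

\subsection{Rychkov's reproducing formula}

The objects constructed in this subsection depend only on $\Omega$ and on a
number $L\in\N$.

For each $x_0\in\overline\Omega$ there are $r>0$ and an open convex cone $K$ with
vertex $0$ such that the sets
\[
V:=B(x_0,r),\qquad C:=K\cap B(0,r),\qquad U:=(V\cap\Omega)-C
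\]
satisfy $U-C\subset\Omega$. Here the minus sign denotes the algebraic difference
of sets. Indeed, at an interior point any cone will do. At a boundary point take,
in the rotated coordinates, $K=\{y_d<-A|y'|\}$, where $A$ is a Lipschitz constant
of $\omega$. In both cases choose $r$ small. Note that $U$ is open and bounded.

Take $\rho\in C_0^\infty(K\cap B(0,\frac r{3L+3}))$ with $\int\rho=1$ and define
$\Phi$ by $\widehat\Phi=1-(1-\widehat\rho\,)^{L+1}$. Then $\int\Phi=1$, and the
moments of $\Phi$ of orders $1,\dots,L$ vanish. As $\Phi$ is a linear combination
of the first $L+1$ convolution powers of $\rho$, it belongs to
$C_0^\infty(K\cap B(0,r/3))$. Put $\Phi_j:=2^{jd}\Phi(2^j\cdot)$ for $j\ge0$ and
$\Phi_{-1}:=0$. Following Rychkov \cite[Prop.~2.1]{Ry}, define $\varphi_j,\psi_j$ by
\[
\widehat\varphi_j=\widehat\Phi_j-\widehat\Phi_{j-1}\,,\qquad
\widehat\psi_j=(\widehat\Phi_j+\widehat\Phi_{j-1})
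(2-\widehat\Phi_j^{\,2}-\widehat\Phi_{j-1}^{\,2})\,.
\]
Both sequences are supported in $C$. They are families of order $L$, because
$\widehat\Phi(\xi)=1+O(|\xi|^{L+1})$. Their products telescope:
\begin{equation}\label{tele}
\sum_{j=0}^N\widehat\psi_j\,\widehat\varphi_j
=2\widehat\Phi_N^{\,2}-\widehat\Phi_N^{\,4}=:\widehat\Psi_N\,.
\end{equation}
Here $\Psi_N=2^{Nd}\Psi_0(2^N\cdot)$ with $\Psi_0\in C_0^\infty(\R)$ and
$\int\Psi_0=1$.

Cover $\overline\Omega$ by finitely many of these balls $V_k$, with associated
$C_k,U_k,\varphi^k_j,\psi^k_j$. Choose $\eta_k\in C_0^\infty(V_k)$ with
$\sum_k\eta_k=1$ on $\Omega$. For $f\in\cs'(\Omega)$ and elementary $g$ we put
\[
S_kf:=\{\mathbf 1_{U_k}\cdot(\varphi_j^k*f)\}_j\,,\qquad
T_kg:=\eta_k\sum_j\psi^k_j*g_j\in C_0^\infty(\R)\,.
\]
The first definition makes sense: if $\lambda\in C_0^\infty(C_k)$ and $x\in U_k$,
then $\lambda(x-\cdot)$ is supported in $\Omega$. So $\lambda*f(x)$ is defined, and
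it equals $\lambda*\widetilde f(x)$ for every extension $\widetilde f\in\cs'(\R)$
of $f$. In particular $(S_kf)_{\le N}$ is elementary. The restriction of $T_kg$ to
$\Omega$ is again denoted by $T_kg$.

\begin{lem}\label{ST}
Let $L>|s|+2d$.
\begin{itemize}
\item[(i)] We have $\|S_kf|X\|\ls\|f|\ce^s_{u,p,q}(\Omega)\|$, and
$\|T_kg|\ce^s_{u,p,q}(\Omega)\|\ls\|g|X\|$ for elementary $g$.
\item[(ii)] For $f\in\cs'(\Omega)$ the functions
$f_N:=\sum_kT_k\big((S_kf)_{\le N}\big)$ converge to $f$ in $\cd'(\Omega)$.
\item[(iii)] If $f,\partial_1f,\dots,\partial_df\in\ce^s_{u,p,q}(\Omega)$, then
$S_kf\in\mathring X$.
\end{itemize}
\end{lem}

\begin{proof}
{\em Step 1.} Proof of (i). Let $\{\lambda_j\}\subset C_0^\infty(C_k)$ be any family
of order $L$. Lemma \ref{conv}(i), applied to the extensions of $f$, and the
monotonicity of the norm of $X$ give
\begin{equation}\label{local}
\|\{\mathbf 1_{U_k}\cdot(\lambda_j*f)\}|X\|\ls\|f|\ce^s_{u,p,q}(\Omega)\|\,.
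\end{equation}
This contains the first estimate. The second follows from Lemma \ref{conv}(ii).

{\em Step 2.} Proof of (ii). If $x\in V_k\cap\Omega$, then $\psi_j^k(x-\cdot)$ is
supported in $U_k$. So the factor $\mathbf 1_{U_k}$ has no effect on the values of
$f_N$ in $\Omega$. By \eqref{tele}, $f_N=\sum_k\eta_k\cdot(\Psi^k_N*\widetilde f\,)$
in $\Omega$, and this tends to $\sum_k\eta_kf=f$.

{\em Step 3.} Proof of (iii). We omit the index $k$. Integrate the identity
\[
-\partial_t\big[t^{-d}\Phi(x/t)\big]
=\operatorname{div}_x\big[t^{-d-1}x\,\Phi(x/t)\big]
\]
over $1\le t\le2$ and rescale. For $j\ge1$ this gives
\[
\varphi_j=2^{-j}\sum_{n=1}^d\partial_n\chi^n_j\,,\qquad
\chi^n_j:=2^{jd}\chi^n(2^j\cdot)\,,\qquad
\chi^n(x):=\int_1^2t^{-d-1}x_n\,\Phi(x/t)\,dt\,.
\]
The moments of $\chi^n$ of order less than $L$ vanish, since those of $x_n\Phi$
do. Thus, with $\chi^n_0:=0$, each $\{\chi^n_j\}_j$ is a family of order $L$
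supported in $C$. On $U$ we have
$\varphi_j*f=2^{-j}\sum_n\chi_j^n*\partial_nf$ for $j\geq 1$, and \eqref{local} yields
\[
\|(Sf)_{>N}|X\|\ls2^{-N}\sum_{n=1}^d\|\partial_nf|\ce^s_{u,p,q}(\Omega)\|\,.
\qedhere
\]
\end{proof}

\subsection{A characterization by vanishing tails}

Let $L>|s|+2d$. We define
\[
Z:=\{f\in\cs'(\Omega):\ S_kf\in\mathring X\text{ for all }k\}\,,\qquad
\|f|Z\|:=\sum_k\|S_kf|X\|\,.
\]
The following criterion will be applied to both sides of \eqref{formula}.

\begin{prop}\label{crit}
Let $Y\subset\cs'(\Omega)$ be a Banach space, continuously embedded into
$\cd'(\Omega)$. Suppose that for every $k$
\begin{itemize}
\item[(A)] $S_k:Y\to X$ is bounded;
\item[(B)] $T_kg\in Y$ and $\|T_kg|Y\|\ls\|g|X\|$ for all elementary $g$;
\item[(C)] $S_k$ maps a dense subset of $Y$ into $\mathring X$.
\end{itemize}
Then $Y=Z$ with equivalent norms.
\end{prop}

\begin{proof}
Since $\mathring X$ is closed, (A) and (C) give $Y\hookrightarrow Z$. Conversely,
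let $f\in Z$ and let $f_N$ be as in Lemma \ref{ST}(ii). By (B),
\[
\|f_N|Y\|\ls\|f|Z\|\qquad\text{and}\qquad
\|f_{N'}-f_N|Y\|\ls\sum_k\|(S_kf)_{>N}|X\|\quad(N'>N)\,.
\]
So $f_N$ converges in $Y$, and by Lemma \ref{ST}(ii) the limit is $f$. Hence
$f\in Y$ and $\|f|Y\|\ls\|f|Z\|$.
\end{proof}

\begin{cor}\label{diamond}
We have $\de^s_{u,p,q}(\Omega)=Z$ with equivalent norms.
\end{cor}

\begin{proof}
Conditions (A) and (B) follow from Lemma \ref{ST}(i) and $T_kg\in C_0^\infty(\R)$.
Condition (C) follows from Lemma \ref{ST}(iii).
\end{proof}

\begin{rem}
The same proof applies to the closure of any linear space which contains the
restrictions of $C_0^\infty(\R)$ and whose elements satisfy the assumption of
Lemma \ref{ST}(iii). So it makes no difference whether the diamond space is
defined by smooth functions on $\Omega$ or by restrictions of smooth functions
on $\R$. Both descriptions are used in \cite{ZHS}.
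\end{rem}


\section{Interpolation of Lizorkin-Triebel-Morrey spaces}\label{s-int}

For a Banach couple $(Y_0,Y_1)$ let $\cf$ be the space of bounded continuous
functions $F:\{0\le\operatorname{Re}z\le1\}\to Y_0+Y_1$, holomorphic in the open
strip, such that $t\mapsto F(\nu+it)$ is continuous into $Y_\nu$ and vanishes at
infinity, $\nu=0,1$. Its norm is
$\|F|\cf\|:=\max_\nu\sup_t\|F(\nu+it)|Y_\nu\|$. The space $[Y_0,Y_1]_\Theta$
consists of the values $F(\Theta)$ and carries the quotient norm. It is a Banach
space, continuously embedded into $Y_0+Y_1$, in which $Y_0\cap Y_1$ is dense
\cite[Thms.~4.1.2, 4.2.2]{BL}. We also need the three lines theorem in the
following form \cite[Lemma 4.3.2]{BL}. There are probability measures
$\pi_0,\pi_1$ on $\re$, depending only on $\Theta$, such that every scalar
function $h$ of the above class satisfies
\begin{equation}\label{lines}
|h(\Theta)|\le\Big(\int|h(it)|\,d\pi_0(t)\Big)^{1-\Theta}
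\Big(\int|h(1+it)|\,d\pi_1(t)\Big)^{\Theta}.
\end{equation}

Assume now (a), (b), (c) and (e). We fix $L>\max(|s_0|,|s_1|)+2d$ and write
\[
X:=X^s_{u,p,q},\quad X_\nu:=X^{s_\nu}_{u_\nu,p_\nu,q_\nu},\quad
Y_\nu:=\ce^{s_\nu}_{u_\nu,p_\nu,q_\nu}(\Omega),\quad Y:=[Y_0,Y_1]_\Theta\,.
\]
Lemma \ref{ST} applies to all three sets of parameters with the same operators.
By (c) and (e) we have $u_\nu/p_\nu=u/p$. Consequently $u_0<u<u_1$ and
\begin{equation}\label{power}
\big\|\,|h|^{p/p_\nu}\big|\cm^{u_\nu}_{p_\nu}\big\|=\|h|\cm^u_p\|^{p/p_\nu}\,,
\qquad\nu=0,1\,.
\end{equation}

\subsection{Proof of Theorem \ref{main}}

In view of Corollary \ref{diamond} it suffices to check (A), (B) and (C) for $Y$.
We omit the index $k$.

{\em Step 1.} Condition (A). Let $f=F(\Theta)$ with $F\in\cf$, and put
\[
b^\nu_j(x):=\int\big(SF(\nu+it)\big)^\#_j(x)\,d\pi_\nu(t)\,,\qquad\nu=0,1\,.
\]
The integrand is continuous in $t$, because $g\mapsto g_j^\#(x)$ is a continuous
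seminorm on $X_\nu$. The function $b_j^\nu$ is constant on each cube $Q_j(x)$.
Minkowski's inequality and Lemma \ref{ST}(i) give
\[
\|b^\nu|X_\nu\|\le\sup_t\|SF(\nu+it)|X_\nu\|\ls\|F|\cf\|\,.
\]
For fixed $j$ and $y$ the number $(SF(z))_j(y)$ is the value of $F(z)$ at a fixed
test function on $\Omega$. So \eqref{lines} applies and shows
$(Sf)^\#_j\le(b_j^0)^{1-\Theta}(b^1_j)^\Theta$. By H\"older's inequality, first in
$j$ and then on each ball,
\[
\|Sf|X\|\le\|b^0|X_0\|^{1-\Theta}\,\|b^1|X_1\|^\Theta\ls\|F|\cf\|\,.
\]
Taking the infimum over $F$ we obtain (A).

{\em Step 2.} Condition (B). Let $g$ be elementary with $\|g|X\|=1$. Put
\[
a_j:=2^{js}g_j^\#\,,\qquad G_j:=\|(a_0,\dots,a_j)|\ell_q\|\,,\qquad
G:=\sup_jG_j\,,
\]
so that $\|G|\cm^u_p\|=1$. Define
\[
w_j:=2^{j(s_0-s_1)}\Big(\frac{a_j}{G_j}\Big)^{\frac q{q_1}-\frac q{q_0}}
G_j^{\frac p{p_1}-\frac p{p_0}}\quad\text{where }a_j>0\,,\qquad
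w_j:=1\quad\text{elsewhere}.
\]
(If $q=\infty$, then $q_0=q_1=\infty$, and we read $q/q_\nu$ as $1$.) Since dyadic
cubes are nested, $G_j$ and $w_j$ are constant on each cube $Q_j(x)$. Let
\[
g(z):=\{w_j^{z-\Theta}g_j\}_j\,,\qquad F(z):=e^{(z-\Theta)^2}\,Tg(z)\,.
\]
Only finitely many cubes contribute. Thus $F$ is a finite sum of terms
$e^{(z-\Theta)^2}c^{z-\Theta}h$ with $c>0$ and $h\in C_0^\infty(\R)$. Hence
$F\in\cf$, and $F(\Theta)=Tg$.

Let $\operatorname{Re}z=\nu\in\{0,1\}$. Where $a_j>0$, condition (e) gives
\[
2^{js_\nu}g(z)_j^\#=2^{j(s_\nu-s)}a_j\,w_j^{\nu-\Theta}
=(a_j/G_j)^{q/q_\nu}\,G_j^{p/p_\nu}\,,
\]
and elsewhere the left-hand side vanishes. We claim that the $\ell_{q_\nu}$-norm of
this sequence is $\ls G^{p/p_\nu}$. For $q_\nu=\infty$ this is clear from
$a_j\le G_j\le G$. If $q_\nu<\infty$, then $q<\infty$, and we put $t_j:=G_j^q$,
$t_{-1}:=0$ and $\gamma:=pq_\nu/(p_\nu q)>0$. The $q_\nu$-th power of the norm is
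\[
\sum_{j:\,a_j>0}(t_j-t_{j-1})\,t_j^{\gamma-1}
\le\max(1,1/\gamma)\,G^{q\gamma}\,.
\]
Here we used $t_j\le G^q$ if $\gamma\ge1$, and comparison with
$\int_0^{G^q}t^{\gamma-1}dt$ if $\gamma<1$. This proves the claim.

By \eqref{power} it follows that $\|g(z)|X_\nu\|\ls1$. Lemma \ref{ST}(i) now gives
$\|Tg|Y\|\le\|F|\cf\|\ls1$, which is (B).

{\em Step 3.} Condition (C). This is the only place where (d) is used. Let
$f\in Y_0\cap Y_1$ and $g:=Sf$. Then $g\in X\cap X_1$. Put
\[
H:=\|\{2^{js_1}g_j^\#\}_j|\ell_{q_1}\|\in\cm^{u_1}_{p_1}\,,\qquad
H_N:=\|\{2^{js}g_j^\#\}_{j>N}|\ell_q\|\,.
\]
If $s_0<s_1$, then $s<s_1$ and $H_N\ls2^{-N(s_1-s)}H$. Otherwise $s=s_1$,
$q_1\le q$ and $q_1<\infty$, so that $H_N^{q_1}$ is at most a tail of the series
defining $H^{q_1}$. In both cases $H_N\ls H$, and $H_N\to0$ almost everywhere. As
$U$ is bounded, $H$ has bounded support. Since $p<p_1$, we get $H\in L_p(\R)$, and
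dominated convergence yields $\|H_N|L_p(\R)\|\to0$.

Let $\varepsilon>0$. On balls with $|B|\le\varepsilon$, H\"older's inequality gives
\[
|B|^{\frac1u-\frac1p}\|H_N|L_p(B)\|
\ls|B|^{\frac1u-\frac1{p_1}}\|H|L_{p_1}(B)\|
\le\varepsilon^{\frac1u-\frac1{u_1}}\|H|\cm^{u_1}_{p_1}\|\,.
\]
On all other balls $|B|^{\frac1u-\frac1p}\le\varepsilon^{\frac1u-\frac1p}$. Therefore
\[
\|g_{>N}|X\|=\|H_N|\cm^u_p\|
\ls\varepsilon^{\frac1u-\frac1{u_1}}\|H|\cm^{u_1}_{p_1}\|
+\varepsilon^{\frac1u-\frac1p}\|H_N|L_p(\R)\|\,.
\]
Let first $N\to\infty$ and then $\varepsilon\to0$. Because $u<u_1$, we find
$g\in\mathring X$. Since $Y_0\cap Y_1$ is dense in $Y$, this proves (C) and the
theorem. \qed

\subsection{Proof of Theorem \ref{second}}

Only Step 3 has to be replaced. Let $f\in Y_0\cap Y_1$ and $g:=Sf$, where we may
assume $\|g|X_0\|\le1$. The function $b_j:=2^{js_0}g_j^\#$ is constant on cubes of
side length $2^{-j}$ and has norm at most $1$ in $\cm^{u_0}_{p_0}$. Testing on the
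balls circumscribed about these cubes we find $b_j\ls2^{jd/u_0}$. Since
$(1-\frac{p_0}p)\frac1{u_0}=\frac1{u_0}-\frac1u$, it follows that
\[
2^{js}g_j^\#=2^{j(s-s_0)}\,b_j^{1-p_0/p}\,b_j^{p_0/p}\ls2^{-j\sigma}b_j^{p_0/p}\,,
\qquad\sigma:=\Big(s_0-\frac d{u_0}\Big)-\Big(s-\frac du\Big)\,.
\]
By (d') and (e) we have $\sigma>0$, and by \eqref{power} we have
$\|b_j^{p_0/p}|\cm^u_p\|\le1$. Hence
$\|g_{>N}|X\|\ls\sum_{j>N}2^{-j\sigma}\to0$. \qed


\section{Comments on related results}\label{s-comments}

The simplification lies in comparing both sides of \eqref{formula} with the one
space $Z$. The individual devices have earlier sources.

The kernels $\varphi_j,\psi_j$ are Rychkov's \cite{Ry}, and $\sum_kT_kS_k$ is a
form of his extension operator. It was adapted to Morrey smoothness spaces in
\cite[Section 4]{ZHS}. Yao \cite{Yao} used it to obtain intrinsic norms on
Lipschitz domains, in terms of local means and in terms of derivatives. His
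results, and the earlier ones of Shi and Yao \cite{SY}, are the closest relatives
of Lemma \ref{ST} and of its proof. On $\R$, a description of the diamond space by
Littlewood-Paley tails is due to Hakim, Nogayama and Sawano \cite[Thm.~1.1]{HNS}.

Lemma \ref{conv} is the customary almost orthogonality argument, compare Frazier
and Jawerth \cite{FJ}, who also use suprema over dyadic cubes, and Bui,
Paluszy\'nski and Taibleson \cite{BPT}. Proposition \ref{crit} is a variant of the
method of retracts \cite[6.4]{BL}.

Holomorphic families built from partial sums such as $G_j$ go back to Triebel
\cite[2.4]{Tr}, see also Noi and Sawano \cite{NS}. In \cite{HNS} they are used for
$\ce^s_{u,p,q}(\R)$ with $1<p_\nu,q_\nu<\infty$, together with Calder\'on's second
method and the embedding from \cite{YYZ}. We form them from the step functions
$g_j^\#$ of an elementary sequence. This makes holomorphy evident and covers
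$p_0=1$ and $q_\nu\in\{1,\infty\}$.

Finally, the separate treatment of small and large balls in Step 3 is taken from
\cite[Section 3]{ZHS}, where it is applied to means of differences.


\section{Some remaining problems}\label{s-open}

Among the questions raised in \cite[Section 7]{ZHS}, the following are not
addressed here.

\begin{enumerate}
\item Describe the interpolation space if neither (d) nor (d') holds. Steps 1
and 2 remain valid, so \eqref{formula} is equivalent to
$S_k(Y_0\cap Y_1)\subset\mathring X$ for all $k$. By \cite[Prop.~1.5]{ZHS} this
can fail.
\item Describe the interpolation space without condition (c), on which
\eqref{power} depends.
\item Determine for which bounded domains \eqref{formula} holds. Our proof uses
the Lipschitz property only to find the balls $V_k$ and the truncated cones $C_k$.
\end{enumerate}


\end{document}
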